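\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}
\newcommand{\Case}[1]{\par\smallskip\noindent{\it Case: #1.}}
\newcommand{\lA}{$\lambda\mathbf{A}$}
\newcommand{\lAf}{$\lambda\mathbf{A}^{\forall}$}
\newcommand{\lt}{\mathord{\bullet}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\mo}{\mathbin{\dot-}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\bV}{\overline{V}}

\begin{document}
\begin{frontmatter}
\title{Completeness of the approximation modality\\ for self-referential specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
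\begin{abstract}
This paper proves that the predicate extension of Nakano's modal typing system, with a rule saying that time is finite, is complete relative to arithmetic. Every untyped $\lambda$-term that realizes a finitary specification can be typed with it, without any rule that reduces or converts the term. Finitary specifications include all of Nakano's recursive types, negative self-references included. If shifts are restricted to constants, the least delay derivable for a plain specification is, up to a constant factor, the parallel running time of the program. With unbounded quantifiers inside self-references, as in binary methods, no system is complete relative to arithmetic, but a stronger index language and well-founded recursion restore completeness.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The approximation modality $\lt$, now usually called \emph{later}, makes self-reference safe by delaying it \cite{nakano00,nakano17}. In Nakano's typing system \lA, a type may refer to itself under $\lt$, even negatively. Fixed-point combinators receive the type $(\lt X\to X)\to X$, and well-typed programs converge. The modality has become a standard tool for step-indexed semantics and guarded recursion \cite{appel,birkedal}.

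Nakano's aim was a compositional logic of total correctness, in which a wide range of programs arise as proofs. For this purpose he sketched a predicate extension of \lA, with arithmetic, quantifiers and delays $\lt^t$ of variable length \cite[Section~9]{nakano17}. He tested it on the 91-function, the sieve of Eratosthenes and objects with binary methods. In this paper we make such an extension precise, and determine which programs it captures.

\subsection*{Correct programs without types}

Consider a closed term $M$ such that $Mf$ reduces to $f(f(f(\ldots)))$, but which runs an arbitrary terminating computation before producing each $f$. It realizes $(\lt X\to X)\to X$ just as Curry's combinator does. Such terms do not form a recursively enumerable set, so \lA\ cannot give this type to all of them. The most one can ask for is completeness in the sense of Cook \cite{cook}, where true arithmetical facts are taken for granted.

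Results of this kind are known for other disciplines. Dal Lago and Gaboardi \cite{dallago} prove one for linear dependent types, for PCF programs that denote numbers or functions on numbers. Refinement types are relatively complete for safety and termination of higher-order programs \cite{unno13,unno18}, and a finitary refinement system is complete for Scott-open properties \cite{riba}. Raffalli's System ST, in which singleton types are definable, is complete for realizability \cite{raffalli}. Productivity of untyped terms cannot be characterized by a finitary effective type system \cite{tatsuta}, and Vial \cite{vial} characterizes it by infinite derivations. We know of no relative completeness theorem for guarded recursive specifications of untyped programs.

There is a specific obstacle. The usual way to type an arbitrary terminating computation is by intersection types \cite{bcd}, whose depth grows with the computation. A finite derivation must describe infinitely many of them at once, and hence by recursion. However, every recursion must pass through a $\lt$, and so changes the type that it was meant to describe.

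\subsection*{Paying for a type with a shift}

The obstacle is removed by two principles of \lA. One is the equality
\[
\lt(A\to B)\simeq\lt A\to\lt B .
\]
The other is the shift rule, which infers $\Gamma\vdash M:A$ from $\lt\Gamma\vdash M:\lt A$. Suppose that $a$ is an intersection type of depth $d$. By the equality, the $d$ modalities of $\lt^d a$ can be spent one at each level of $a$. Hence a single guarded specification describes all the types $\lt^d a$. We type the program with these delayed types, and then remove the delay by a shift.

This proves the main result, Theorem~\ref{complete}: \emph{every valid finitary judgment is derivable.} The program is an arbitrary $\lambda$-term, and it is typed as it stands. Nakano saw no practical use for the right-to-left half of the equality above \cite[Section~11]{nakano17}. Our proof uses it at every abstraction.

\subsection*{What a delay measures}

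Nakano expected that a recursive program which computes $g(n)$ in $\pi(n)$ levels of recursion can be given the type $\forall n.\,\mathbf{nat}(n)\to\lt^{\pi(n)}\mathbf{nat}(g(n))$. Theorem~\ref{time} gives an exact statement for all $\lambda$-terms and all finitary specifications without other delays or self-references. If only constant shifts are allowed, \emph{the delay $\pi$ is derivable if and only if the program meets its specification after $O(\pi+1)$ parallel $\beta$-steps.}

\subsection*{The plan of the paper}

Sections~\ref{syntax} to~\ref{system} give the syntax, the semantics and the typing system \lAf. In Section~\ref{witness} we extract finite witnesses from valid judgments. In Section~\ref{compl} we combine all the witnesses into one derivation. Section~\ref{parallel} treats parallel time. Section~\ref{binary} treats specifications that are not finitary, such as those of binary methods.

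\section{Type expressions}\label{syntax}

\emph{Index terms} are built from index variables and symbols for the primitive recursive functions. A \emph{condition} is a quantifier-free formula in such terms, so every primitive recursive predicate is a condition. We write $\Phi\models\psi$ if the universal closure of $\Phi\Rightarrow\psi$ is true in $\N$.

\begin{definition}[Type expressions]
Type expressions, or specifications, are given by
\[
A::=X(\vec t\,)\mid P(\vec t\,)\mid A\to A\mid A\cap A\mid \lt^t A\mid\forall\vec n[\varphi].\,A .
\]
Here $X$ is an atomic predicate, $t$ an index term and $\varphi$ a condition. The symbols $P$ are defined by a finite system of equations $P(\vec n)\doteq A_P$, where the free index variables of $A_P$ are among $\vec n$. An occurrence is \emph{guarded} if it lies under an operator of the form $\lt^{t+1}$. We require the system to be \emph{proper}: the relation ``$P'$ has an unguarded occurrence in $A_P$'' has no cycle.
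\end{definition}

The quantifier ranges over those $\vec n$ that satisfy $\varphi$. If $\vec n$ is empty we write $[\varphi]A$, and we omit $\varphi$ if it is trivial. We put $\lt=\lt^{0+1}$ and $\top=[0=1]X$. A type of \lA\ is translated by replacing its $\top$-variants with $\top$ and naming each $\mu$ by an equation. Data are represented by encodings, or by free variables with assumed specifications.

A \emph{closed instance} of an expression gives values to its free index variables. The \emph{conjuncts} of a closed $A\cap B$ are $A$ and $B$. Those of $\forall\vec n[\varphi].A$ are the instances of $A$ whose values satisfy $\varphi$.

\begin{definition}[Finitary and plain judgments]
Let $\Gamma$ be a typing context. In $\Gamma\vdash M:A$, the type $A$ is \emph{positive} and the types of $\Gamma$ are \emph{negative}. Polarity passes to subexpressions, and is reversed on the left of an arrow. The body $A_P$ has every polarity with which $P$ occurs. A quantifier $\forall\vec n[\varphi]$ is \emph{bounded} if, for each $n_i$, the condition $\varphi$ has a conjunct $n_i\le t_i$ with none of $\vec n$ in $t_i$. The judgment is \emph{finitary} if all its positive quantifiers are bounded. It is \emph{plain} if it contains neither $\lt^t$ nor any $P$.
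\end{definition}

Every judgment of \lA\ is finitary. Negative quantifiers are unrestricted. Free index variables will be read universally, so an outer prefix of unbounded quantifiers is also covered.

The \emph{rank} is defined by $r(X(\vec t\,))=r(\lt^{t+1}A)=0$ and $r(P(\vec t\,))=r(A_P)+1$. In the remaining cases it is one more than the largest rank of an immediate subexpression. Properness makes this a definition. Closed instances inherit the rank.

\section{Semantics of types}\label{semantics}

We use the frame $\langle\N,>\rangle$, with a trivial level $0$ added. Thus our level $k+1$ is Nakano's world $k$.

\begin{definition}[Models]
A \emph{model} is a $\lambda$-algebra $\mathcal V$ together with sets $\mathcal V=\eta(X,\vec m)_0\supseteq\eta(X,\vec m)_1\supseteq\cdots$. For closed $A$ we put $\sem{A}_0=\mathcal V$, and for $k>0$,
\begin{align*}
\sem{X(\vec m)}_k&=\eta(X,\vec m)_k, \qquad
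\sem{P(\vec m)}_k=\sem{A_P[\vec m/\vec n]}_k,\qquad
\sem{\lt^mA}_k=\sem{A}_{k\mo m},\\
\sem{A\to B}_k&=\{\,u\mid u\cdot v\in\sem{B}_j\text{ for all }j\le k\text{ and }v\in\sem{A}_j\,\}.
\end{align*}
Both $\cap$ and $\forall$ are interpreted as the intersection over the conjuncts.
\end{definition}

The definition is by induction on $\langle k,r(A)\rangle$, which we call the \emph{standard induction}. It also shows that $\sem{A}_k$ decreases as $k$ grows.

The \emph{arrow depth} $\delta_k(A)$ is defined by the same induction. It is $0$ if $k=0$ or $A$ is atomic. Otherwise $\delta_k(A\to B)=1+\max(\delta_k(A),\delta_k(B))$ and $\delta_k(\lt^mA)=\delta_{k\mo m}(A)$. A symbol $P$ is unfolded, and for $\cap$ and $\forall$ we take the supremum over the conjuncts. Note that $\delta_k(A)$ is monotone in $k$. Suppose that $K$ bounds the ranks of all subexpressions of $A$ and of the equations. Then $\delta_k(A)\le r(A)+K(k-1)$ for $k>0$ by the standard induction. Hence, for every closed instance,
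\begin{equation}\label{depthbound}
\delta_k(A)\le Kk .
\end{equation}

\begin{definition}[Judgments and validity]
Judgments have the forms
\[
\Phi\vdash_h A\preceq B\qquad\text{and}\qquad\Phi\mid\Gamma\vdash_h M:A .
\]
Here $\Phi$ is a condition, the free variables of $M$ are declared in $\Gamma$, and the \emph{horizon} $h$ is an index term or $\infty$. A closed instance of the first \emph{holds at level $k$} of a model if $\sem{A}_k\subseteq\sem{B}_k$. One of the second does so if $\sem{M}_\rho\in\sem{A}_k$ whenever $\rho(x)\in\sem{\Gamma(x)}_k$ for all $x$ in $\Gamma$. A judgment is \emph{valid} if each closed instance satisfying $\Phi$ holds at all levels $k\le h$ of all models.
\end{definition}

We omit the horizon $\infty$ and a trivial $\Phi$.

\section{The typing system \lAf}\label{system}

The condition $\Phi$ and the horizon $h$ are the same throughout a rule unless they are shown. A variable is \emph{fresh} if it is not free in the conclusion. The following rule applies to both kinds of judgment. It covers weakening of $\Phi$, case analysis and, for $r=0$, absurdity.
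\begin{description}
\item[(index)] Suppose that $\Phi\models\exists\vec n\,(\psi_1\vee\dots\vee\psi_r)$ with $\vec n$ fresh. If a judgment is derivable under each $\Phi\wedge\psi_i$, then it is derivable under $\Phi$.
\end{description}

\begin{definition}[Subtyping]
Let $\simeq$ mean $\preceq$ in both directions. The rules are (index) and the following.
\begin{enumerate}
\item Reflexivity and transitivity, $P(\vec t\,)\simeq A_P[\vec t/\vec n]$, and $A[t/n]\simeq A[t'/n]$ if $\Phi\models t=t'$.
\item The operator $\lt^t$ is monotone. The arrow is antitone on the left and monotone on the right.
\item $A_1\cap A_2\preceq A_i$. If $B\preceq A_1$ and $B\preceq A_2$, then $B\preceq A_1\cap A_2$.
\item $\forall\vec n[\varphi].A\preceq A[\vec t/\vec n]$ if $\Phi\models\varphi[\vec t/\vec n]$. If $\Phi\wedge\varphi\vdash B\preceq A$, then $\Phi\vdash B\preceq\forall\vec n[\varphi].A$, for $\vec n$ fresh.
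\item $\forall\vec n[\varphi].(A\to B)\preceq A\to\forall\vec n[\varphi].B$ if $\vec n$ is not free in $A$.
\item $A\preceq\lt^tA$, $\ \lt^0A\simeq A$ and $\lt^t\lt^{t'}A\simeq\lt^{t+t'}A$. Up to $\simeq$, the operator $\lt^t$ commutes with $\to$, with $\cap$, and with $\forall\vec n[\varphi]$ if $\vec n$ does not occur in $t$.
\item (late) $A\preceq\lt^tB$ if $\Phi\models h\le t$, for $h\ne\infty$.
\item (ind) Let $\mathcal J$ be a finite set of subtyping judgments and $w$ an index variable. If $\Phi\vdash_hA\preceq B$ is in $\mathcal J$, $\theta$ substitutes index terms, and $\Psi\models\Phi\theta$, call $\Psi\vdash_{h\theta}A\theta\preceq B\theta$ a \emph{specialization} of $\mathcal J$. Call it \emph{smaller} if also $\Psi\models w\theta<w$. Suppose that each member of $\mathcal J$ follows from smaller specializations by the other rules, with $w$ never used as a fresh variable. Then all specializations are derivable.
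\end{enumerate}
\end{definition}

The rule (ind) is induction on an index. It takes over the role of Nakano's rules for comparing recursive types.

\begin{definition}[Typing]
The rules of \lAf\ are (index) and the following, where $\vec n$ and $n$ are fresh, and $\preceq$ and $\lt^t$ act pointwise on contexts.
\begin{gather*}
\frac{}{\Gamma,x:A\vdash x:A}\qquad
\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\to B}\,(\to\!\mathrm I)\qquad
\frac{\Gamma\vdash M:A\to B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B}\,(\to\!\mathrm E)\\[6pt]
\frac{\Gamma\vdash M:A\quad\Gamma\vdash M:B}{\Gamma\vdash M:A\cap B}\qquad
\frac{\Phi\wedge\varphi\mid\Gamma\vdash M:A}{\Phi\mid\Gamma\vdash M:\forall\vec n[\varphi].A}\,(\forall\mathrm I)\qquad
\frac{\Gamma'\preceq\Gamma\quad\Gamma\vdash M:A\quad A\preceq A'}{\Gamma'\vdash M:A'}\,(\preceq)\\[6pt]
\frac{\lt^t\Gamma\vdash_{h+t}M:\lt^tA}{\Gamma\vdash_hM:A}\,(\mathrm{shift})\qquad
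\frac{\Gamma\vdash_nM:A}{\Gamma\vdash_\infty M:A}\,(\mathrm{horizon})
\end{gather*}
A derivation may add equations, provided that the system remains proper. A shift is \emph{constant} if $t$ is a numeral.
\end{definition}

Horizons are our addition to Nakano's sketch. The rules (late) and (horizon) together say that every level is finite, a principle familiar from step-indexed logic as $\exists n.\,\lt^n\bot$ (cf.~\cite{spies}). All side conditions are true $\Pi^0_2$ sentences. No rule refers to the reduction of terms.

\begin{theorem}[Soundness]\label{sound}
Every derivable judgment is valid.
\end{theorem}
\begin{proof}
By induction on the derivation. The equality $\lt^t(A\to B)\simeq\lt^tA\to\lt^tB$ holds because $j\mo t$ ranges over $0,\dots,k\mo t$ as $j$ ranges over $0,\dots,k$. In (late), $\sem{\lt^tB}_k=\mathcal V$ for $k\le t$. For (ind), use induction on the value of $w$, which the other rules keep fixed. For $(\to\!\mathrm I)$, note that $\rho$ still satisfies $\Gamma$ at lower levels. For (shift), use the premise at level $k+t$. For (horizon), give $n$ the value $k$. The other rules are immediate from the definitions.\qed
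\end{proof}

\section{Witnesses of valid judgments}\label{witness}

In this section we test a judgment in one particular model, as in the completeness proof for intersection types \cite{bcd}. The outcome is a finite object that explains why the judgment holds at a given level.

\subsection{The graph model}

\begin{definition}[Strict types, cf.~\cite{bakel}]
The set $\T$ is generated by $a::=X^j(\vec m)\mid\sigma\to a$, where $j$ and $\vec m$ are numbers and $\sigma$ is a finite subset of $\T$. The \emph{depth} $|a|$ is $0$ for atoms, and $|\sigma\to a|=1+\max(|\sigma|,|a|)$. Here $|\sigma|$ is the largest depth in $\sigma$, or $0$ if $\sigma$ is empty. Let $\gamma$ assign finite subsets of $\T$ to variables. \emph{Strict derivations} are built by
\[
\frac{a\in\gamma(x)}{\gamma\vdash x:a}\qquad
\frac{\gamma,x:\sigma\vdash M:a}{\gamma\vdash\lambda x.M:\sigma\to a}\qquad
\frac{\gamma\vdash M:\sigma\to a\qquad\gamma\vdash N:b\ \text{ for all }b\in\sigma}{\gamma\vdash MN:a}.
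\]
The depth of a strict derivation is the largest depth of a type in it, contexts included.
\end{definition}

The atom $X^j(\vec m)$ stands for $\lt^jX(\vec m)$. The power set of $\T$ is Engeler's $\lambda$-algebra \cite{engeler}, in which
\[
u\cdot v=\{\,a\mid(\sigma\to a)\in u\text{ for some }\sigma\subseteq v\,\},\qquad
\sem{M}_\rho=\{\,a\mid\gamma\vdash M:a\text{ for some }\gamma\subseteq\rho\,\}.
\]
For $h\in\N$, the model $\mathcal G_h$ is this algebra with
\[
\eta(X,\vec m)_k=\{\,u\mid X^j(\vec m)\in u\text{ for some }j\le h\mo k\,\}\qquad(k>0).
\]
By the standard induction, every $\sem{A}_k$ in $\mathcal G_h$ is closed upwards under inclusion.

\subsection{Certificates}

Fix $h\in\N$. The relation $\Pos(\sigma,e,A)$ will mean that the intersection of $\sigma$ lies below $\lt^eA$ up to level $h$. Dually, $\Neg(A,e,a)$ will mean that $\lt^eA$ lies below $a$.

\begin{definition}[Certificates]\label{cert}
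Let $A$ be closed. For $e\ge h$, the only assertion that holds is $\Pos(\emptyset,e,A)$. For $e<h$ the two relations are generated as follows.
\begin{enumerate}
\item $\Pos(\{X^j(\vec m)\},e,X(\vec m))$ for $j\le e$, and $\Neg(X(\vec m),e,X^e(\vec m))$.
\item An assertion about $P(\vec m)$ and $e$ holds if it holds of $A_P[\vec m/\vec n]$ and $e$. One about $\lt^mB$ and $e$ holds if it holds of $B$ and $e+m$.
\item Let $A$ have the conjuncts $A_i$. Then $\Pos(\bigcup_i\sigma_i,e,A)$ if $\Pos(\sigma_i,e,A_i)$ for all $i$, and $\Neg(A,e,a)$ if $\Neg(A_i,e,a)$ for some $i$.
\item $\Pos(\{\sigma_b\to b\mid b\in\tau\},e,B\to C)$ if $\Pos(\tau,e,C)$, and $\Neg(B,e,a)$ for all $b\in\tau$ and $a\in\sigma_b$.
\item $\Neg(B\to C,e,\sigma\to b)$ if $\Pos(\sigma,e',B)$ and $\Neg(C,e',b)$ for some $e'\ge e$.
\end{enumerate}
A \emph{certificate} is a derivation tree for one of these assertions.
\end{definition}

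We use $\Pos$ only for positive, and $\Neg$ only for negative, subexpressions of a judgment and its equations. If the judgment is finitary, all certificates are finite. By induction on the certificate,
\begin{equation}\label{certdepth}
\Pos(\sigma,e,A)\text{ implies }|\sigma|\le\delta_{h\mo e}(A),\qquad
\Neg(A,e,a)\text{ implies }|a|\le\delta_{h\mo e}(A).
\end{equation}
Let $c(A,e)=\{\,a\mid\Neg(A,e,a)\,\}$.

\begin{lemma}\label{canonical}
Let $A$ be a closed instance of a subexpression of a finitary judgment or its equations, and let $k=h\mo e$. The following hold in $\mathcal G_h$.
\begin{enumerate}
\item If $A$ is negative, then $c(A,e)\in\sem{A}_k$.
\item If $A$ is positive and $u\in\sem{A}_k$, then $\Pos(\sigma,e,A)$ for some finite $\sigma\subseteq u$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both items together by the standard induction. They are trivial if $k=0$, so let $k=h-e>0$. The atomic case is the definition of $\eta$. For $P(\vec m)$ and $\lt^mB$ the induction hypothesis applies directly, since $k\mo m=h\mo(e+m)$.

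\Case{$A$ has the conjuncts $A_i$}
For Item~1, $c(A,e)\supseteq c(A_i,e)\in\sem{A_i}_k$ for every $i$. For Item~2, there are finitely many conjuncts, and we take the union of the sets given by the induction hypothesis.

\Case{$A=B\to C$ is negative}
Let $0<j\le k$, $v\in\sem{B}_j$ and $e'=h-j$. Then $e'\ge e$, and $\Pos(\sigma,e',B)$ for some finite $\sigma\subseteq v$. Hence $\sigma\to b$ belongs to $c(A,e)$ for every $b\in c(C,e')$. Therefore $c(A,e)\cdot v\supseteq c(C,e')\in\sem{C}_j$.

\Case{$A=B\to C$ is positive}
Since $c(B,e)\in\sem{B}_k$, we have $u\cdot c(B,e)\in\sem{C}_k$. So $\Pos(\tau,e,C)$ for some finite $\tau\subseteq u\cdot c(B,e)$. For each $b\in\tau$ choose $\sigma_b\subseteq c(B,e)$ with $(\sigma_b\to b)\in u$, and apply Clause~4 of Definition~\ref{cert}.\qed
\end{proof}

\begin{definition}[Witnesses]
A \emph{witness at level $h$} for a closed instance $\Gamma\vdash M:A$ consists of
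\begin{enumerate}
\item a context $\gamma$, with a certificate of $\Neg(\Gamma(x),0,a)$ for each $x$ and $a\in\gamma(x)$,
\item a set $\tau$, with a certificate of $\Pos(\tau,0,A)$, and
\item a strict derivation of $\gamma\vdash M:b$ for each $b\in\tau$.
\end{enumerate}
Its depth is the largest depth in $\gamma$, $\tau$ and these derivations.
\end{definition}

\begin{proposition}\label{exists}
Let $\Gamma\vdash M:A$ be a closed instance of a finitary judgment, and let $\rho_h(x)=c(\Gamma(x),0)$. If $\sem{M}_{\rho_h}\in\sem{A}_h$ in $\mathcal G_h$, then it has a witness at level $h$. This is so, in particular, if it holds at level $h$ of $\mathcal G_h$.
\end{proposition}
\begin{proof}
By Lemma~\ref{canonical}.2, $\Pos(\tau,0,A)$ for some finite $\tau\subseteq\sem{M}_{\rho_h}$. Each $b\in\tau$ has a strict derivation from a finite part of $\rho_h$. Let $\gamma$ be the union of these parts. The last claim follows from Lemma~\ref{canonical}.1.\qed
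\end{proof}

\section{Completeness of \lAf}\label{compl}

Fix a finitary judgment $\Gamma\vdash M:A$. Its witnesses vary with the level and with the values of the index variables. We now turn all of them into a single finite derivation. A family of derivations is made uniform in \cite{dallago} as well, but there all its members share one simple type skeleton. Here their depths are unbounded.

We identify strict types, finite sets, strict derivations and certificates with their codes under a primitive recursive coding, in which parts have smaller codes than the whole. Accordingly, $a$, $b$, $\sigma$, $\tau$ and $w$ also denote index terms.

\subsection{A universal specification}

Fix a number $q\ge1$, and let $\|a\|=\lfloor|a|/q\rfloor$. We use the same notation for sets, strict derivations and witnesses. The value $q=1$ suffices in this section. Larger values are needed in Section~\ref{parallel}. For $r<q$, and with congruences taken modulo $q$, we add the equations
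\begin{align*}
U(a)&\doteq\textstyle\bigcap_{r<q}\,[\,|a|\equiv r\,]\,U_r(a),\\
U_r(a)&\doteq\textstyle\bigcap_X\bigl(\forall j,\vec m\,[a=X^j(\vec m)].\,\lt^jX(\vec m)\bigr)\\
&\qquad\cap\ \forall\sigma,b\,[a=(\sigma\to b)].\,\bigl((\forall b'[b'\in\sigma].\,W_r(a,b'))\to W_r(a,b)\bigr).
\end{align*}
Here $X$ ranges over the atomic predicates of the judgment and its equations, and $W_r(a,b)$ abbreviates
\[
\bigl([\,\|b\|<\|a\|\,]\ \lt^{(\|a\|\mo\|b\|\mo1)+1}\,U(b)\bigr)\ \cap\ \textstyle\bigcap_{r'<r}\,[\,\|b\|=\|a\|\wedge|b|\equiv r'\,]\,U_{r'}(b).
\]
Unguarded references lead from $U$ to $U_r$, and from $U_r$ to $U_{r'}$ with $r'<r$. Hence the system is proper. We put
\[
V(a,d)=\lt^{d\mo\|a\|}U(a),\qquad\bV(\sigma,d)=\forall b[b\in\sigma].\,V(b,d).
\]
The next lemma says that $V(a,d)$ is the type $a$ delayed by $d$, provided that $\|a\|\le d$.

\begin{lemma}\label{universal}
The following are derivable under $\Phi$, at any horizon.
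\begin{enumerate}
\item $V(a,d)\simeq\lt^{d+j}X(\vec m)$, if $\Phi\models a=X^j(\vec m)$ with $X$ as above.
\item $V(a,d)\simeq\bV(\sigma,d)\to V(b,d)$, if $\Phi\models a=(\sigma\to b)\wedge\|a\|\le d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (index) and the rules for $\forall$, a conjunct with an unsatisfiable condition can be dropped. Also, a quantifier whose condition has exactly one solution can be replaced by that instance. This gives Item~1, where $\|a\|=0$.

For Item~2, distinguish cases on the residue $r$ of $|a|$. Let $b'$ be $b$ or a member of $\sigma$. Since $|b'|<|a|$, either $\|b'\|<\|a\|$, or $\|b'\|=\|a\|$ and $|b'|$ has a residue $r'<r$. In both cases $W_r(a,b')\simeq\lt^{\|a\|\mo\|b'\|}U(b')$. Hence
\[
U(a)\simeq\bigl(\forall b'[b'\in\sigma].\,\lt^{\|a\|\mo\|b'\|}U(b')\bigr)\to\lt^{\|a\|\mo\|b\|}U(b).
\]
Now apply $\lt^{d\mo\|a\|}$, and move it inside $\to$ and $\forall$.\qed
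\end{proof}

\subsection{Uniform derivations}

For a term $N$ with free variables among $\vec x$, let the condition $D_N(w,\vec\sigma,a,d)$ say that $w$ is a strict derivation of $\vec x:\vec\sigma\vdash N:a$ with $\|w\|\le d$.

\begin{lemma}\label{uniftyping}
If $\Phi\models\exists w\,D_N(w,\vec\sigma,a,d)$, then
\[
\Phi\mid x_1:\bV(\sigma_1,d),\dots,x_l:\bV(\sigma_l,d)\vdash N:V(a,d)
\]
is derivable at any horizon, without (shift) or (horizon).
\end{lemma}
\begin{proof}
By induction on $N$, for all $\Phi$ and all index terms.

\Case{$N=x_i$}
Here $\Phi\models a\in\sigma_i$, and so $\bV(\sigma_i,d)\preceq V(a,d)$.

\Case{$N=\lambda y.L$}
By (index) we may assume $a=(\tau\to b)$ for fresh $\tau$ and $b$. The induction hypothesis gives $L:V(b,d)$ under the further assumption $y:\bV(\tau,d)$. Apply $(\to\!\mathrm I)$ and Lemma~\ref{universal}.

\Case{$N=L_1L_2$}
By (index) we may assume, for fresh $\tau$, $w_1$ and $w_2$, the condition
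\[
D_{L_1}(w_1,\vec\sigma,\tau\to a,d)\ \wedge\ \forall b\in\tau\ \exists w\le w_2\ D_{L_2}(w,\vec\sigma,b,d).
\]
The induction hypothesis and Lemma~\ref{universal} give $L_1:\bV(\tau,d)\to V(a,d)$. For a fresh $b$, under the further condition $b\in\tau$, the induction hypothesis gives $L_2:V(b,d)$. Hence $L_2:\bV(\tau,d)$ by $(\forall\mathrm I)$, and $(\to\!\mathrm E)$ applies.\qed
\end{proof}

The judgment and its original equations have finitely many subexpressions $B(\vec n)$. For a positive one, let $\Pos_B(w,h,\sigma,e,\vec n)$ say that $w$ is a certificate of $\Pos(\sigma,e,B(\vec n))$ for the level $h$. Define $\Neg_B(w,h,a,e,\vec n)$ similarly for a negative one. These predicates are primitive recursive, because the positive quantifiers are bounded.

\begin{lemma}\label{unifsub}
All specializations of the following judgments are derivable.
\begin{align*}
\Pos_B(w,h,\sigma,e,\vec n)\wedge\|\sigma\|\le d\ &\vdash_{h+d}\ \bV(\sigma,d)\preceq\lt^{d+e}B(\vec n)\\
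\Neg_B(w,h,a,e,\vec n)\wedge\|a\|\le d\ &\vdash_{h+d}\ \lt^{d+e}B(\vec n)\preceq V(a,d)
\end{align*}
If the judgment is plain, then for $h=1$ and $e=0$ the same holds with the horizon $\infty$.
\end{lemma}
\begin{proof}
We apply (ind) on $w$ to this finite set. In each case, (index) names the immediate subcertificates and the data in them. Their codes are less than $w$ and their types are no deeper, so the corresponding smaller specializations are available.

If $e\ge h$, the first judgment follows by (late), and the condition of the second is absurd. So assume $e<h$. For an atomic $B$, use Lemma~\ref{universal}.1, and $\lt^{d+j}X(\vec m)\preceq\lt^{d+e}X(\vec m)$ for $j\le e$. For $P(\vec t\,)$ and $\lt^tB'$, use the subcertificate.

\Case{$B$ is an intersection or a quantification}
Move $\lt^{d+e}$ inside. If $B$ is positive, it suffices to treat each conjunct $B'$, with fresh variables in the case of $\forall$. There is a subcertificate for $B'$ and some $\sigma'\subseteq\sigma$. Hence $\bV(\sigma,d)\preceq\bV(\sigma',d)\preceq\lt^{d+e}B'$. If $B$ is negative, the certificate selects a conjunct $B'$, and $\lt^{d+e}B\preceq\lt^{d+e}B'\preceq V(a,d)$.

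\Case{$B=B_1\to B_2$ is positive}
We have $\sigma=\{\sigma_b\to b\mid b\in\tau\}$. Take a fresh $b$ under the condition $b\in\tau$. The subcertificates for the members of $\sigma_b$ give $\lt^{d+e}B_1\preceq\bV(\sigma_b,d)$. Hence, by Lemma~\ref{universal}.2,
\[
\bV(\sigma,d)\preceq\bV(\sigma_b,d)\to V(b,d)\preceq\lt^{d+e}B_1\to V(b,d).
\]
Quantify over $b$, move the quantifier inside the arrow, and use the subcertificate for $\tau$. We get
\[
\bV(\sigma,d)\preceq\lt^{d+e}B_1\to\bV(\tau,d)\preceq\lt^{d+e}B_1\to\lt^{d+e}B_2\simeq\lt^{d+e}B .
\]

\Case{$B=B_1\to B_2$ is negative}
We have $a=(\sigma\to b)$, with subcertificates for some $e'\ge e$. Hence
\[
\lt^{d+e}B\preceq\lt^{d+e'}B_1\to\lt^{d+e'}B_2\preceq\bV(\sigma,d)\to V(b,d)\simeq V(a,d).
\]

Finally, suppose that the judgment is plain, $h=1$ and $e=0$. Then $e'=0$ in the last case, since $\Neg$ requires $e'<h$. So every subcertificate has $e=0$. The rule (late), which was our only use of the horizon, is then never needed.\qed
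\end{proof}

Let $\vec n$ now be the free index variables of $\Gamma$ and $A$. Let the condition $\Wit(w,h,\vec n,d)$ say that $w$ is a witness at level $h$ for the instance at $\vec n$, and that $\|w\|\le d$.

\begin{proposition}\label{uniform}
If $\Phi\models\exists w\,\Wit(w,h,\vec n,d)$, then $\Phi\mid\lt^d\Gamma\vdash_{h+d}M:\lt^dA$ is derivable without (shift) or (horizon). If the judgment is plain and $h=1$, the horizon can be taken to be $\infty$.
\end{proposition}
\begin{proof}
Use (index) to name the witness, its sets $\sigma_i=\gamma(x_i)$ and its set $\tau$. By Lemma~\ref{uniftyping} and $(\forall\mathrm I)$, the assumptions $x_i:\bV(\sigma_i,d)$ yield $M:\bV(\tau,d)$. Lemma~\ref{unifsub}, applied to the certificates of the witness, gives $\lt^d\Gamma(x_i)\preceq\bV(\sigma_i,d)$ and $\bV(\tau,d)\preceq\lt^dA$. Apply $(\preceq)$.\qed
\end{proof}

\begin{theorem}[Relative completeness]\label{complete}
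A finitary judgment $\Phi\mid\Gamma\vdash M:A$ is derivable in \lAf\ if and only if it is valid.
\end{theorem}
\begin{proof}
The ``only if'' part is Theorem~\ref{sound}. Suppose that the judgment is valid, and let $h$, $w$ and $d$ be fresh variables. By Proposition~\ref{exists},
\[
\Phi\models\exists w,d\ \Wit(w,h,\vec n,d).
\]
Under $\Phi\wedge\Wit(w,h,\vec n,d)$, Proposition~\ref{uniform} and (shift) give $\Gamma\vdash_hM:A$. Eliminate $w$ and $d$ by (index), and then $h$ by (horizon).\qed
\end{proof}

Thus the type of L\"ob's axiom characterizes the terms that unfold like a fixed-point combinator.

\begin{corollary}\label{loeb}
A closed term $M$ has the type $(\lt X\to X)\to X$ in \lAf\ if and only if, for every $k$, there is a term $N$ with $Mf=_\beta f^kN$, where $f$ is a variable.
\end{corollary}
\begin{proof}
If $u\in\sem{\lt X\to X}_k$, then $k$ applications of $u$ take any element into $\sem{X}_k$. So the condition implies validity. Conversely, take the algebra of open terms modulo $\beta$, and let $\eta(X)_k$ consist of the classes of the terms $f^kN$. Then $f$ realizes $\lt X\to X$ at every level, and validity implies the condition.\qed
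\end{proof}

This set of terms is $\Pi^0_2$-hard, since a term can run a given program on the input $k$ before producing its $k$-th $f$. Hence the side conditions of \lAf\ cannot be confined to any recursively enumerable set of true sentences.

\section{Delay and parallel time}\label{parallel}

The proof of Theorem~\ref{complete} uses one shift of variable length. Without it, a delay remains in the specification. In this section we determine how large that delay must be.

Let $\Rightarrow$ be parallel reduction, which contracts any set of the redexes present in a term \cite{takahashi}. Let $M^*$ be the result of contracting all of them, and $M^{*d}$ the $d$-th iterate. Let $\omega(N)$ be the normal term obtained from $N$ by replacing each outermost redex with a new variable $\bot$. It is the part of $N$ that has already been computed.

\begin{definition}[Parallel time]
The \emph{parallel time} $T(\vec n)$ of $\Gamma\vdash M:A$ at $\vec n$ is the least $r$ such that $M\Rightarrow^rN$ for some $N$ for which $\Gamma(\vec n),\bot:\top\vdash\omega(N):A(\vec n)$ is valid. It is $\infty$ if there is no such $r$.
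\end{definition}

One parallel step corresponds to one unit of depth. The next two lemmas adapt known arguments. The second is Turing's normalization proof \cite{gandy}, and related bounds for intersection types appear in \cite{kfoury}.

\begin{lemma}\label{expand}
If $M\Rightarrow N$ and $\gamma\vdash N:a$ has a strict derivation of depth at most $d$, then $\gamma\vdash M:a$ has one of depth at most $d+1$.
\end{lemma}
\begin{proof}
By induction on the generation of $M\Rightarrow N$. The only nontrivial case is $M=(\lambda x.L_1)L_2$ and $N=L_1'[L_2'/x]$, where $L_i\Rightarrow L_i'$. Let $\sigma$ be the set of types given to the substituted copies of $L_2'$. Cutting out their subderivations, we get $\gamma,x:\sigma\vdash L_1':a$ and $\gamma\vdash L_2':b$ for $b\in\sigma$, all of depth at most $d$. Apply the induction hypothesis to these. The only further type needed for $M$ is $\sigma\to a$, which has depth at most $d+1$.\qed
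\end{proof}

Let $\T_d$ be the set of strict types of depth at most $d$. Define $\sem{M}^d_\rho$ like $\sem{M}_\rho$, but allow the application rule only for $(\sigma\to a)\in\T_d$. This is a variant of Wadsworth's projections \cite{wadsworth}. We have
\[
\sem{x}^d_\rho=\rho(x),\qquad
\sem{\lambda x.M}^d_\rho\cdot v=\sem{M}^d_{\rho[v/x]},\qquad
\sem{MN}^d_\rho=(\sem{M}^d_\rho\cap\T_d)\cdot\sem{N}^d_\rho .
\]

\begin{lemma}\label{reduce}
$\sem{M}^d_\rho\subseteq\sem{\omega(M^{*d})}_{\rho[\emptyset/\bot]}$.
\end{lemma}
\begin{proof}
The \emph{degree} of a strict derivation is the largest depth of a type that it gives to the abstraction of a redex, or $0$ if it types no redex. Suppose that $\gamma\vdash M:a$ has degree at most $i+1$. We show, by induction on $M$, that $\gamma\vdash M^*:a$ has a derivation of degree at most $i$. We also show that $|a|\le i$ if $M^*$ is an abstraction and $M$ is not. Variables and abstractions are immediate.

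\Case{$M=(\lambda x.L_1)L_2$}
The abstraction has a type $\sigma\to a$ with $|\sigma|,|a|\le i$. Graft the derivations for $L_2^*$ into the one for $L_1^*$. A new redex has a copy of $L_2^*$ as its abstraction, and its type is in $\sigma$.

\Case{$M=L_1L_2$ is not a redex}
Here $M^*=L_1^*L_2^*$. If this is a redex, then the type of $L_1^*$ has depth at most $i$, by the second claim for $L_1$.

\smallskip
A derivation for a member of $\sem{M}^d_\rho$ has degree at most $d$. Hence we get one of degree $0$ for $M^{*d}$. It types no redex, so it is also a derivation for $\omega(M^{*d})$.\qed
\end{proof}

\begin{lemma}\label{truncate}
In $\mathcal G_h$, if $\delta_k(A)\le d$ and $u\in\sem{A}_k$, then $u\cap\T_d\in\sem{A}_k$.
\end{lemma}
\begin{proof}
By the standard induction. The only nontrivial case is $A=B\to C$ with $k>0$. Let $j\le k$ and $v\in\sem{B}_j$. Applying the induction hypothesis twice, we see that $(u\cdot(v\cap\T_{d-1}))\cap\T_{d-1}$ belongs to $\sem{C}_j$. This set is contained in $(u\cap\T_d)\cdot v$.\qed
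\end{proof}

\begin{theorem}\label{time}
Let $\Gamma\vdash M:A$ be plain and finitary, and let $\pi$ be an index term. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi\mid\Gamma\vdash M:\lt^\pi A$ is derivable without (shift) or (horizon).
\item[(b)] It is derivable with constant shifts only.
\item[(c)] For some constant $C$, we have $T(\vec n)\le C\,(\pi(\vec n)+1)$ for all $\vec n$ satisfying $\Phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b).

\paragraph{Proof of ``(b) $\Rightarrow$ (c)''}
We work in $\mathcal G_1$. Let $K$ bound the ranks of all subexpressions in the derivation and its equations. Consider a judgment $\Psi\mid\Delta\vdash_hN:B$ of the derivation, and let $S'$ be the sum of the shifts in its subderivation. We claim that, in every closed instance satisfying $\Psi$,
\[
\sem{N}^d_\rho\in\sem{B}_k\quad\text{whenever }k\le h,\ \ d\ge K(k+S'),\text{ and }\rho\text{ satisfies }\Delta\text{ at level }k .
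\]
The proof is the induction of Theorem~\ref{sound}, using the three equations for $\sem{\cdot}^d$. Two rules need attention. In $(\to\!\mathrm E)$, the function type has arrow depth at most $Kk\le d$ by (\ref{depthbound}), so Lemma~\ref{truncate} allows the intersection with $\T_d$. In a shift by $t$, the level increases by $t$ and $S'$ decreases by $t$.

Fix $\vec n$ satisfying $\Phi$. Let $S$ be the sum of all shifts, $k=\pi(\vec n)+1$ and $d=K(k+S)$. In $\mathcal G_1$, a plain type has the same meaning at all positive levels. Hence $\rho_1$ satisfies $\Gamma$ at level $k$ by Lemma~\ref{canonical}, and the claim gives $\sem{M}^d_{\rho_1}\in\sem{\lt^\pi A}_k=\sem{A}_1$. By Lemma~\ref{reduce} and Proposition~\ref{exists}, the closed instance $\Gamma,\bot:\top\vdash\omega(M^{*d}):A$ has a witness at level $1$. It is therefore derivable by Proposition~\ref{uniform} and (shift), and so it is valid. Thus $T(\vec n)\le d\le K(S+1)(\pi(\vec n)+1)$.

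\paragraph{Proof of ``(c) $\Rightarrow$ (a)''}
Let $K_0$ bound the arrow depths of $\Gamma$ and $A$. Fix $\vec n$ satisfying $\Phi$, and take $N$ as in the definition of $T(\vec n)$. By Proposition~\ref{exists}, $\omega(N)$ has a witness at level $1$. Its $\gamma$ and $\tau$ have depth at most $K_0$ by (\ref{certdepth}). So do its strict derivations, since every type in a derivation for a normal term is a part of the context or of the conclusion.

Since $\gamma(\bot)=\emptyset$, these are also derivations for $N$. By Lemma~\ref{expand}, $M$ has a witness of depth at most $K_0+T(\vec n)$. For $q=K_0+C+1$ this is less than $q\,(\pi(\vec n)+1)$. Hence $\Phi\models\exists w\,\Wit(w,1,\vec n,\pi)$. Proposition~\ref{uniform} gives $\lt^\pi\Gamma\vdash M:\lt^\pi A$, and $\Gamma\preceq\lt^\pi\Gamma$.\qed
\end{proof}

We can now confirm Nakano's expectation about levels of recursion. Let $\mathbf Y$ be Curry's combinator.

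\begin{corollary}\label{levels}
Let $\Gamma\vdash\mathbf YF:A$ be plain and finitary, where $F$ has a simple type of the form $S\to S$ in some simply typed context. Suppose that $\Gamma(\vec n),z:\top\vdash F^{\pi(\vec n)}z:A(\vec n)$ is valid for every $\vec n$, with $z$ new. Then $\Gamma\vdash\mathbf YF:\lt^\pi A$ is derivable without (shift) or (horizon).
\end{corollary}
\begin{proof}
Let $r=\pi(\vec n)$ and $\Omega=(\lambda x.F(xx))(\lambda x.F(xx))$. Then $\mathbf YF\Rightarrow^{r+1}F^r\Omega$. The subterms of $F^rz$ have simple types from a finite set independent of $r$. By the degree argument of Lemma~\ref{reduce}, $F^rz$ reaches its normal form $N$ in a number $r_0$ of parallel steps that is independent of $r$. Hence $F^r\Omega\Rightarrow^{r_0}N[\Omega/z]$, and $\omega(N[\Omega/z])=N[\bot/z]$. Thus $T\le\pi+1+r_0$, and Theorem~\ref{time} applies.\qed
\end{proof}

For example, let $A=\mathbf{nat}(n)\to\mathbf{nat}(g(n))$. Let $\Gamma$ specify the arithmetical operations by their graphs, and the conditional by
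\[
\forall i,m.\ \mathbf{nat}(i)\to[i=0]\mathbf{nat}(m)\to[i>0]\mathbf{nat}(m)\to\mathbf{nat}(m).
\]
The hypothesis then expresses that $\pi(n)$ levels of recursion suffice to compute $g(n)$. The conclusion gives $\mathbf YF$ the type $\forall n.\,\mathbf{nat}(n)\to\lt^{\pi(n)}\mathbf{nat}(g(n))$.

\section{Binary methods}\label{binary}

The addition method of Nakano's object-oriented numbers has the form
\[
\mathbf{Nat}(n)\doteq\dots\cap\forall m.\,(\lt\mathbf{Nat}(m)\to\lt\mathbf{Nat}(n+m)).
\]
This is not finitary, because an unbounded quantifier lies inside a negative self-reference. We first show that Theorem~\ref{complete} cannot hold for all such specifications, whatever rules are chosen.

\begin{theorem}\label{limit}
The set of valid judgments is not recursively enumerable relative to true first-order arithmetic. Hence no proof system whose derivations can be checked with that oracle is sound and complete.
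\end{theorem}
\begin{proof}
Consider arithmetical sentences $p=\forall m_1\exists i_1\dots\forall m_l\exists i_l\,\theta$, with $\theta$ quantifier-free. Let $l(p)=l$, and let $p[m,i]$ be the result of instantiating the first two quantifiers. Writing $l'$ for $l(p)\mo1$, define
\begin{align*}
Q(p)&\doteq\bigl([\,l(p)=0\text{ and }p\text{ is false}\,]X\bigr)\cap[\,l(p)>0\,]\,\forall m.\,\lt\bigl((\forall i.\,(Q(p[m,i])\to\lt^{l'}X))\to\lt^{l'}X\bigr),\\
E(l)&\doteq[\,l>0\,]\,\lt\bigl((E(l\mo1)\to\lt^{l\mo1}X)\to\lt^{l\mo1}X\bigr).
\end{align*}
These equations are proper. By induction on $l=l(p)$, the types $Q(p)$ and $E(l)$ have the same meanings as $\lt^lQ_p$ and $\lt^lE_l$, defined as follows. For $l=0$, $E_0=\top$, and $Q_p$ is $\top$ or $X$ according as $p$ is true or false. For $l>0$,
\[
Q_p=\textstyle\bigcap_m\bigl((\bigcap_i(Q_{p[m,i]}\to X))\to X\bigr),\qquad E_l=(E_{l-1}\to X)\to X .
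\]

Suppose that $p$ is true. We show by induction on $l$ that $E_l\subseteq Q_p$ at all levels of all models. This is clear for $l=0$. Otherwise, given $m$, choose $i$ such that $p[m,i]$ is true. Then $E_{l-1}\subseteq Q_{p[m,i]}$, and so $\bigcap_i(Q_{p[m,i]}\to X)\subseteq E_{l-1}\to X$. Hence $E_l$ is contained in the $m$-th conjunct of $Q_p$.

Conversely, let $X$ be empty at all positive levels. At level $1$ each of these types is then $\mathcal V$ or $\emptyset$, and ${}\to X$ acts as negation. So $E_l$ is $\mathcal V$, and $Q_p$ is $\mathcal V$ exactly if $p$ is true.

Thus, if the index term $t(n)$ enumerates sentences, then $x:E(l(t(n)))\vdash x:Q(t(n))$ is valid if and only if all of them are true. Now take a machine with true arithmetic as its oracle. The statement that it does not halt within $n$ steps is a Boolean combination of finitely many sentences. It can be put in the above form primitive recursively in $n$. Hence the complement of the relativized halting problem reduces to validity.\qed
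\end{proof}

We therefore strengthen the index language. The \emph{extended system} has symbols for all functions on $\N$, and (ind) may use any well-founded relation in place of $<$. Its equations need only be \emph{well-founded}. This means that there is no infinite descent through unfoldings, conjuncts and immediate subexpressions of closed instances that never passes an operator $\lt^m$ with $m>0$. Such a descent replaces the rank in the standard induction. The semantics and Theorem~\ref{sound} are then unchanged, and derivations are still finite trees.

\begin{theorem}\label{general}
Let $\Phi\mid\Gamma\vdash M:A$ be any valid judgment.
\begin{enumerate}
\item It is derivable in the extended system.
\item Suppose that its equations are proper. Suppose also that, for each closed instance satisfying $\Phi$ and each $h\in\N$, the term $M$ has a reduct $N$ such that $\Gamma,\bot:\top\vdash_h\omega(N):A$ is valid. Then the derivation needs only proper equations.
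\end{enumerate}
\end{theorem}
\begin{proof}
Repeat Section~\ref{witness} with ``countable'' in place of ``finite''. Thus $\T$ is the least set that contains the atoms and is closed under $\sigma\to a$ for countable $\sigma$. Strict derivations and certificates become well-founded trees with countable branching.

The power set of $\T$ is still a $\lambda$-algebra. Indeed, a countable union of countable sets is countable. Hence $\sem{MN}_\rho=\sem{M}_\rho\cdot\sem{N}_\rho$, and $\sem{M}_{\rho[v/x]}$ is the union of the sets $\sem{M}_{\rho[\sigma/x]}$ over countable $\sigma\subseteq v$. This is all that Engeler's proof of the $\beta$-law needs. Lemma~\ref{canonical} used boundedness only to form a union over the conjuncts, so it now holds for all specifications. So does Proposition~\ref{exists}.

Choose a witness for each closed instance satisfying $\Phi$ and each level. These witnesses, with all the types, sets, derivations and certificates occurring in them, form a countable set. Number its members, and use these numbers as codes. All the predicates of Section~\ref{compl} are then conditions of the extended language. The bound $w_2$ in Lemma~\ref{uniftyping} is simply omitted. In Lemma~\ref{unifsub} we apply (ind) to the subcertificate relation.

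For Item~1, put $\|\cdot\|=0$ and $d=0$. Define $U(a)$ by the right-hand side of the equation for $U_r(a)$, with $U(b)$ in place of $W_r(a,b)$. This equation is well-founded because strict types are. Lemma~\ref{universal} is immediate, and the rest of the proof of Theorem~\ref{complete} is unchanged.

For Item~2, first take a witness for $\omega(N)$. Its depth is finite by (\ref{depthbound}) and (\ref{certdepth}), since $\omega(N)$ is normal. The proof of Lemma~\ref{expand} applies to countable sets as well, and turns it into a witness of finite depth for $M$. Choose these witnesses. Every numbered type then has finite depth, so the proper equations of Section~\ref{compl} and the proof of Theorem~\ref{complete} apply.\qed
\end{proof}

\section{Concluding remarks}

We have shown that guarded self-reference loses no correct programs, once delays may depend on indices. For finitary specifications, every realizer is the term of a finite derivation whose side conditions are true $\Pi^0_2$ sentences. When shifts are constant, the delay that a program needs for a plain finitary specification is its parallel running time, up to a constant factor.

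The results have three limits. First, they concern the frame of natural numbers. A finitary judgment valid in all of Nakano's frames is derivable, but we do not claim that (horizon) is sound in the other frames. Second, sums and products are not primitive in our calculus. Third, Theorem~\ref{general} uses arbitrary index functions. Theorem~\ref{limit} shows that arithmetic is not enough there, but we have not determined the weakest oracle that is.

\end{document}
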